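\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.5em}
\setlist[itemize]{leftmargin=2.5em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\US}{\mathrm{US}}
\newcommand{\ad}{\mathrm{ad}^0}
\newcommand{\bro}{{\bar\rho}}
\newcommand{\ep}{\epsilon}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\up}[1]{^{(#1)}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
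\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title{A short proof of a non-Gorenstein $R=\bT$ criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsu, Wake, and Wang-Erickson found two Galois-theoretic conditions that together decide whether a certain Eisenstein pseudodeformation ring of level $\ell_0\ell_1$ exceeds its least possible size, and they deduced an $R=\bT$ theorem. We give a short proof of their result. The proof also shows that the first condition always holds, so the criterion depends on a single invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
We give a short proof of the main theorem of Hsu, Wake, and Wang-Erickson \cite{HWWE1}. Fix a prime $p\ge5$, write $\omega$ for the mod-$p$ cyclotomic character, and put $\bro=\omega\oplus1$. Call a weight $2$ newform with coefficients in $\overline\Q_p$ \emph{Eisenstein modulo $p$} if its semisimple residual representation is $\bro$. The level is a product $N=\ell_0\ell_1$ of two primes, subject throughout to the following hypotheses.

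\begin{assump}\label{assump}\hfill
\begin{enumerate}
\item $\ell_0\equiv1\pmod p$.
\item $\ell_1\not\equiv0,\pm1\pmod p$, and $\ell_1\in(\F_{\ell_0}^\times)^p$.
\item Exactly one newform of level $\Gamma_0(\ell_0)$ is Eisenstein modulo $p$.
\end{enumerate}
\end{assump}

Let $R$ be the level $N$ pseudodeformation ring of $\bro$. It surjects onto the Eisenstein Hecke algebra $\bT$ of level $N$, whose rank is at least $3$ by a theorem of Ribet. The invariants $a\up1(\Fr_{\ell_1})$ and $\alpha^2+\beta$ below are elements of $\F_p$, described in \S\ref{subsec:setup}.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
One has $\dim_{\F_p}R/pR>3$ exactly when
\[
\text{\upshape(i)}\ \ a\up1(\Fr_{\ell_1})=0\qquad\text{and}\qquad\text{\upshape(ii)}\ \ \alpha^2+\beta=0.
\]
Otherwise $R\onto\bT$ is an isomorphism, both rings are reduced and free of rank $3$ over $\Z_p$, and exactly one newform of level $\Gamma_0(N)$ is Eisenstein modulo $p$. Furthermore, {\upshape(i)} always holds.
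\end{thm}

Apart from its last sentence, this is \cite[Thm.\ 1.1.1]{HWWE1}. Condition (i) was found to hold in every example computed in \cite{HWWE2}. Hsu, Pozzi, Wake, and Wang-Erickson \cite{HPWWE} recently explained this observation assuming an $R=\bT$ conjecture of level $\Gamma_1(N)$ from \cite{HPWE}. We know of no earlier unconditional proof.

\subsection{Setup}\label{subsec:setup}
Let $b\up1$ be a Kummer cocycle of $\ell_1$. Let $c\up1$ be a cocycle valued in $\F_p(-1)$ whose class is ramified only at $\ell_0$ and is trivial at $p$, normalized as in \S\ref{subsec:cocycles}. Consider Galois representations over $\F_p[t]/(t^5)$ of the form
\begin{equation}\label{eq:rho}
\rho=\mat{\omega(1+a\up1t^2+a\up2t^4)}{b\up1t+b\up2t^3}{\omega(c\up1t+c\up2t^3)}{1+d\up1t^2+d\up2t^4}
\end{equation}
that are unramified outside $Np$, finite-flat at $p$, and of determinant $\omega$. Nothing is imposed at $\ell_0$ or $\ell_1$. We will show that such $\rho$ exist, that
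\[
a\up1|_{\ell_0}=\alpha\,c\up1|_{\ell_0}\qquad\text{and}\qquad b\up2|_{\ell_0}=\beta\,c\up1|_{\ell_0}
\]
for some $\alpha,\beta\in\F_p$, and that $a\up1$, $\alpha$, $\beta$ do not depend on $\rho$. In \S\ref{subsec:invariants} we check that these are the invariants of \cite{HWWE1}.

\subsection{The method}
The proof has three steps.
\begin{enumerate}[label=(\alph*)]
\item We build $\rho$ one power of $t$ at a time. By global duality, the only obstruction is at $\ell_0$; the prime $\ell_1$ can be ignored. At $\ell_0$ we just have to lift two commuting matrices. Hence $\rho$ always exists.
\item The tame relation at $\ell_1$ then forces both (i) and the level $N$ condition at $\ell_1$. The level $N$ condition at $\ell_0$ is (ii).
\item Two matrix identities at $\ell_0$ show that $R/pR$ is a quotient of $\F_p[[w,y]]/(w^2,wy)$. If its dimension exceeds $3$, we may put $w=0$ and $y=t^2$ in the universal representation, and we obtain a $\rho$ of level $N$.
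\end{enumerate}
Steps (a) and (b) replace the system of cochain equations and the coordinate-by-coordinate treatment of finite-flatness in \cite[\S\S4, 7]{HWWE1}. Step (c) replaces the analysis of $R/pR$ modulo the cube of its maximal ideal in \cite[\S\S5--6]{HWWE1}, with its three auxiliary invariants and its use of Bella\"iche's tangent space theorem.

\subsubsection{Relation to earlier work}
We use no statement proved in \cite{HWWE1}. Beyond classical number theory, our inputs are the published results listed in \S\ref{sec:recollection} and a cohomological form of Assumption \ref{assump}(3) from \cite{WWE20}. All of them are also inputs to the original proof.

Several ideas do come from \cite{HWWE1}: the invariants, the deduction of $R=\bT$ from a rank bound, and the matrix product at $\ell_0$ in which $\alpha^2+\beta$ appears. Our Proposition \ref{prop:structure} sharpens their \S5.2, and Proposition \ref{prop:only if} uses a simpler form of the coordinate maps in their \S6.1. Lemma \ref{lem:generators} is the argument of \cite[\S1.5]{BC09}, as applied in \cite[\S3.9]{WWE21}. Lifting in stages and correcting by global cocycles is Ramakrishna's method \cite{Ram99}, used for reducible representations in \cite{HR08}; no auxiliary primes are needed here. The paper \cite{HPWWE} already observes that (i) follows from the existence of a deformation with a relaxed condition at $\ell_0$, and seeks one among modular forms of deeper level. Step (a) constructs such a deformation directly.

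\subsection{Organization of the paper}
Section \ref{sec:recollection} states the background results, and Section \ref{sec:arithmetic} contains the Galois cohomology. Steps (a) and (b) occupy Section \ref{sec:deformation}. Sections \ref{sec:ring} and \ref{sec:proof} carry out step (c) and finish the proof.

\subsection{Notation and conventions}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. For $q\mid Np$ we fix an embedding $\overline\Q\hookrightarrow\overline\Q_q$. We write $G_q\supset I_q$ for the local Galois and inertia groups, $|_q$ for restriction to $G_q$, and $\Fr_q\in G_q$ for any arithmetic Frobenius. A fixed primitive $p$th root of unity $\zeta_p$ identifies $\mu_p^{\otimes i}$ with $\F_p(i)$, which is $\F_p$ with action $\omega^i$. The $p$-adic cyclotomic character is $\kappa$. All cochains and representations are continuous, and $\partial$ is the coboundary map. We put $\Lambda_n=\F_p[t]/(t^n)$.

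\section{Recollection of deformation theory}\label{sec:recollection}

Everything in this section is known.

\subsection{The finite-flat condition}
A finite $\Z_p[G_p]$-module is \emph{finite-flat}, or simply \emph{flat}, if it is the generic fiber of a finite flat group scheme over $\Z_p$. We use the same word for inverse limits of such modules, and for $G$-modules whose restriction to $G_p$ is flat. Define $L_i\subset H^1(\Q_p,\F_p(i))$ by
\[
L_{-1}=0,\qquad L_0=\{\text{unramified classes}\},\qquad L_1=\Z_p^\times\otimes\F_p.
\]
A local or global cocycle valued in $\F_p(i)$ is \emph{flat} if its class at $p$ lies in $L_i$. The traceless adjoint representation of $\bro$ is $\ad=\F_p(-1)\oplus\F_p\oplus\F_p(1)$. A cocycle $z=\sm{z_0}{z_1}{z_{-1}}{-z_0}$ valued in $\ad$ is \emph{flat} if each $z_i$ is.

\begin{prop}\label{prop:flat}\hfill
\begin{enumerate}
\item Subquotients and finite direct sums of flat modules are flat.
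\item For $\chi,\chi'\in\{1,\omega\}$, an extension of $\chi'$ by $\chi$ over $\F_p$ is flat if and only if its cocycle is flat.
\item Let $\rho:G_p\to\GL_2(\Lambda_n)$ be a flat lift of $\bro$ with determinant $\omega$. Then $\rho$ has a flat lift $\rho'$ to $\Lambda_{n+1}$ with determinant $\omega$. The set of all such lifts is $\{(1+t^nz)\rho'\}$, where $z$ runs over the flat cocycles in $Z^1(G_p,\ad)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite{Ram93}. Flat models over $\Z_p$ are unique \cite{Ray74}, so (2) follows from the connected-\'etale sequence, Cartier duality, and Kummer theory. In (3), a flat lift exists by Fontaine--Laffaille theory \cite[Lem.\ 2.4.1]{CHT08}. Its determinant is $\omega$ on $I_p$ by the connected-\'etale sequence, so an unramified twist makes the determinant $\omega$. The last claim follows from (1) and (2), because each of $\rho'$, $(1+t^nz)\rho'$, and the self-extension of $\bro$ given by $z$ is a subquotient of the sum of the other two.
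\end{proof}

\subsection{The pseudodeformation ring}\label{subsec:R}
Let $A$ be a complete Noetherian local $\Z_p$-algebra with residue field $\F_p$. A \emph{generalized matrix algebra} (GMA) over $A$ is an $A$-algebra $E=\sm A\cB\cC A$, where $\cB$ and $\cC$ are finite $A$-modules and matrices are multiplied using a pairing $\cB\times\cC\to A$. The usual formulas define its trace and determinant.

\begin{defn}
A representation $\rho:G\to E^\times$ has \emph{level $N$} if $\Tr\rho$ lifts $\omega+1$, $\det\rho=\kappa$, the left $G$-module $E$ is flat, and the \emph{unramified-or-Steinberg} condition
\begin{equation}\tag{$\US_\ell$}
(\rho(\sigma)-\kappa(\sigma))(\rho(\tau)-1)=0\quad\text{for }(\sigma,\tau)\in (G_\ell\times I_\ell)\cup (I_\ell\times G_\ell)
\end{equation}
holds for $\ell=\ell_0$ and $\ell=\ell_1$.
\end{defn}

If $E$ is flat, then so is every finite $E$-module, by Proposition \ref{prop:flat}(1). In particular, when $E$ is a subring of $M_2(\Lambda_n)$, it is flat if and only if $\Lambda_n^2$ is.

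The ring $R$ is constructed in \cite[\S3]{WWE21}, using \cite{BC09,WWE19}. We need only the following properties.
\begin{itemize}
\item There is a level $N$ representation $\rho^u$ in a GMA over $R$ such that $f\mapsto f\circ\Tr\rho^u$ is a bijection from local homomorphisms $R\to A$ to traces of level $N$ representations over $A$.
\item This GMA is spanned over $R$ by $\rho^u(G)$, its pairing lands in the maximal ideal, and the diagonal entries of $\rho^u$ lift $\omega$ and $1$.
\end{itemize}
(One gets the same ring by asking only that $\det\rho$ be unramified at $\ell_0$ and $\ell_1$, as in \cite[\S2.2]{HWWE1}; see \cite[Prop.\ 3.8.3]{WWE21}.)

\subsection{Modular forms}\label{subsec:T}
Consider the algebra generated by the $T_q$ for $q\nmid N$ and the Atkin--Lehner involutions $w_{\ell_0},w_{\ell_1}$, acting on $M_2(\Gamma_0(N))$. Let $\bT$ be its completion at the maximal ideal $(p,\,T_q-q-1,\,w_{\ell_0}+1,\,w_{\ell_1}+1)$. It is reduced and finite free over $\Z_p$. There is a surjection $R\onto\bT$ with $\Tr\rho^u(\Fr_q)\mapsto T_q$ for $q\nmid Np$ \cite[Prop.\ 4.1.1]{WWE21}.

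Let $\nu$ be the number of newforms of level $\Gamma_0(N)$ that are Eisenstein modulo $p$. Ribet proved that $\nu\ge1$ under Assumption \ref{assump}(1)--(2); see \cite{Yoo19}. If a form that is Eisenstein modulo $p$ is new at $\ell\mid N$, then its $w_\ell$-eigenvalue is $-1$, because the trace of $\Fr_\ell$ is $-w_\ell(\ell+1)$ and $p\nmid\ell+1$. The Eisenstein series and the form in Assumption \ref{assump}(3) give two more eigensystems of $\bT$. Hence
\begin{equation}\label{eq:rank}
\operatorname{rank}_{\Z_p}\bT\ge2+\nu\ge3.
\end{equation}

\section{Arithmetic preliminaries}\label{sec:arithmetic}

We first prove a local-global principle and then fix bases of the flat cohomology classes.

\subsection{Global duality}
The point of part (2) below is that it has no hypothesis at $\ell_1$.

\begin{lem}\label{lem:duality}
Let $i\in\{-1,0,1\}$.
\begin{enumerate}
\item The map $H^1(G,\F_p(i))\to H^1(\Q_p,\F_p(i))/L_i$ is surjective.
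\item A class in $H^2(G,\F_p(i))$ that vanishes at $p$ and at $\ell_0$ is zero.
\item The flat classes in $H^1(G,\F_p(-1))$ form a line, whose non-zero elements are ramified at $\ell_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_i\subset H^1(\Z[1/p],\F_p(1-i))$ consist of the classes orthogonal to $L_i$ at $p$. We claim that $X_i=0$. As $L_0$ and $L_1$ are orthogonal complements, $X_1$ consists of everywhere unramified characters and $X_0=\Z^\times\otimes\F_p$, so both vanish. By Kummer theory, $X_{-1}$ is an extension of the $\omega^{-1}$-part of $\mathrm{Cl}(\Q(\zeta_p))[p]$ by that of $\Z[\zeta_p,1/p]^\times\otimes\F_p$. The first is zero by Herbrand's theorem \cite[Thm.\ 6.17]{Was97}, as $B_2=1/6$. The second is zero because the odd part of $\Z[\zeta_p,1/p]^\times\otimes\F_p$ is $\mu_p$, and $\omega^{-1}\ne\omega$.

The flat classes form a Selmer group whose dual Selmer group lies in $X_i=0$. The Poitou--Tate sequence \cite[Ch.\ VIII]{NSW08} therefore gives (1), together with an exact sequence
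\begin{equation}\label{eq:PT}
0\to H^2(G,\F_p(i))\to\bigoplus_{q\mid Np}H^2(\Q_q,\F_p(i))\to H^0(G,\F_p(1-i))^\vee.
\end{equation}
On the summand $q=\ell_1$, the last arrow is dual to
\[
H^0(G,\F_p(1-i))\to H^0(\Q_{\ell_1},\F_p(1-i)).
\]
This map is bijective because $\ell_1^2\not\equiv1\pmod p$. So a global class supported at $\ell_1$ is zero, proving (2).

For (3), note that $H^j(\Q_{\ell_1},\F_p(-1))=0$ for all $j$, while $H^1(\Q_{\ell_0},\F_p(-1))$ is a plane. Let $L$ be either this plane or its unramified line. The flat classes that lie in $L$ at $\ell_0$ again have dual Selmer group inside $X_{-1}=0$. By the Greenberg--Wiles formula they form a space of dimension $\dim L-1$, since all the terms away from $\ell_0$ are zero. The two choices of $L$ give (3).
\end{proof}

\subsection{Bases of flat cocycles}\label{subsec:cocycles}
We make the following choices.
\begin{itemize}
\item $a_0:G\to\F_p$ is a non-zero character of $\mathrm{Gal}(\Q(\zeta_{\ell_0})/\Q)$.
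\item $b_0$ and $b\up1$ in $Z^1(G,\F_p(1))$ are Kummer cocycles of $\ell_0$ and $\ell_1$.
\item $\gamma_0\in I_{\ell_0}$ and $\gamma_1\in I_{\ell_1}$ satisfy $b_0(\gamma_0)=b\up1(\gamma_1)=1$. Thus $\gamma_j$ generates the maximal pro-$p$ quotient of $I_{\ell_j}$, and $a_0(\gamma_0)\neq0$.
\item $c\up1\in Z^1(G,\F_p(-1))$ is the unique flat cocycle with $c\up1(\gamma_0)=1$ and $c\up1|_{\ell_1}=0$. It exists by Lemma \ref{lem:duality}(3) and the vanishing of $H^j(\Q_{\ell_1},\F_p(-1))$.
\item $\phi\in G_{\ell_0}$ is a Frobenius element, adjusted by a power of $\gamma_0$ so that $c\up1(\phi)=0$.
\end{itemize}
The flat classes in $H^1(G,\F_p(i))$ for $i=0,1,-1$ then have bases $\{a_0\}$, $\{b_0,b\up1\}$, and $\{c\up1\}$. Since $b_0(\gamma_1)=b\up1(\gamma_0)=0$, a flat class is determined by its values on $\gamma_0$ and $\gamma_1$.

On $G_{\ell_0}$ we have $\omega=1$, so cocycles are homomorphisms and coboundaries vanish there. Assumption \ref{assump}(2) gives $b\up1|_{\ell_0}=0$. The elements $\gamma_0,\phi$ generate the maximal pro-$p$ quotient of $G_{\ell_0}$ and form a basis of its maximal elementary abelian $p$-quotient. In particular, a homomorphism $G_{\ell_0}\to\F_p$ is a multiple of $c\up1|_{\ell_0}$ if and only if it kills $\phi$.

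\begin{lem}\label{lem:phi}
Both $a_0(\phi)$ and $b_0(\phi)$ are non-zero.
\end{lem}

\begin{proof}
By \cite[Thm.\ 1.2.1]{WWE20}, Assumption \ref{assump}(3) is equivalent to each of
\[
a_0\cup c\up1\ne0\text{ in }H^2(\Z[1/\ell_0p],\F_p(-1)),\qquad b_0\cup c\up1\ne0\text{ in }H^2(\Z[1/\ell_0p],\F_p).
\]
The sequence \eqref{eq:PT} holds with $\ell_0$ in place of $N$, by the same proof, and $H^2(\Q_p,\F_p(i))=0$ for $i=-1,0$. So both products are non-zero at $\ell_0$. As the cup product is alternating, neither $a_0|_{\ell_0}$ nor $b_0|_{\ell_0}$ is a multiple of $c\up1|_{\ell_0}$.
\end{proof}

\section{A second-order deformation}\label{sec:deformation}

In this section we construct the representation \eqref{eq:rho} and determine its behavior at $\ell_0$ and $\ell_1$.

\subsection{Admissible representations}
Call a matrix over $\Lambda_n$ \emph{balanced} if its diagonal entries are even in $t$ and its other entries are odd. These matrices form the fixed ring of the involution
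\[
\theta:X(t)\mapsto\sm100{-1}X(-t)\sm100{-1}.
\]
For $n=5$ they form a GMA over $\F_p[\ep]/(\ep^3)$, where $\ep=t^2$.

\begin{defn}
Let $2\le n\le5$. A representation $\rho:G\to\GL_2(\Lambda_n)$ is \emph{admissible} if it is balanced, flat, of determinant $\omega$, and
\begin{equation}\label{eq:mod t2}
\rho\equiv\mat{\omega}{b\up1t}{\omega c\up1t}{1}\pmod{t^2}.
\end{equation}
\end{defn}

For $n=5$ these are the representations of \S\ref{subsec:setup}.

\begin{lem}\label{lem:lift}
Let $\rho$ be admissible over $\Lambda_n$, with $n\le4$. If $\rho|_{\ell_0}$ lifts to $\SL_2(\Lambda_{n+1})$, then $\rho$ has an admissible lift to $\Lambda_{n+1}$.
\end{lem}

\begin{proof}
The obstruction to lifting $\rho$ with determinant $\omega$ lies in $H^2(G,\ad)$. It vanishes at $\ell_0$ by hypothesis and at $p$ by Proposition \ref{prop:flat}(3). By Lemma \ref{lem:duality}(2), a lift $\rho'$ exists. At $p$ it differs from a flat lift by a local cocycle. By Lemma \ref{lem:duality}(1), we can modify $\rho'$ by a global cocycle so that it is flat.

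Now $\theta\rho'$ also lifts $\rho$ and has determinant $\omega$. It is flat, being isomorphic to $\rho'$ as an $\F_p[G]$-module. Hence $\theta\rho'=(1+t^nz)\rho'$ with $z$ flat, and
\[
\tfrac12(\rho'+\theta\rho')=(1+\tfrac12t^nz)\rho'
\]
is an admissible lift.
\end{proof}

\subsection{Existence}
Write $g^\circ=g-\frac12\Tr g$ for the traceless part of a matrix $g$. If $X\equiv0\pmod t$ is traceless, then
\[
s(X)=X+\sqrt{1-\det X}
\]
is the unique $g\equiv1\pmod t$ with $\det g=1$ and $g^\circ=X$.

\begin{prop}\label{prop:exists}
There is an admissible representation over $\Lambda_5$.
\end{prop}

\begin{proof}
We show by induction on $n=2,\dots,5$ that there is an admissible $\rho$ over $\Lambda_n$ with
\begin{equation}\label{eq:induction}
\rho(\phi)^\circ=\lambda\,\rho(\gamma_0)^\circ\quad\text{for some }\lambda\in t^2\F_p[t^2].
\end{equation}
For $n=2$, take the right side of \eqref{eq:mod t2}. It sends $\phi$ to $1$, so $\lambda=0$ works.

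Given $\rho$ over $\Lambda_n$ with $n\le4$, lift $\rho(\gamma_0)^\circ$ to a traceless matrix $X$ over $\Lambda_{n+1}$. The matrices $s(X)$ and $s(\lambda X)$ commute, and they lift $\rho(\gamma_0)$ and $\rho(\phi)$. They have order dividing $p$, since they are $1$ modulo $t$ and $t^p=0$. So they define a lift of $\rho|_{\ell_0}$, and Lemma \ref{lem:lift} provides an admissible lift $\rho'$ of $\rho$.

It remains to restore \eqref{eq:induction}. Write
\[
\rho'(\phi)^\circ-\lambda\,\rho'(\gamma_0)^\circ=t^nZ,\qquad Z\in\ad.
\]
The left side is balanced. Replacing $\rho'$ by $(1+t^nz)\rho'$ adds $z(\phi)$ to $Z$, and it preserves admissibility if $z$ is flat and $t^nz$ is balanced. We now apply Lemma \ref{lem:phi}. If $n$ is even, then $Z$ is diagonal, and taking for $z$ a multiple of $\sm{a_0}00{-a_0}$ makes $Z=0$. If $n=3$, then $Z$ is anti-diagonal, and a multiple of $\sm0{b_0}00$ makes $Z=\sm00v0$ for some $v\in\F_p$. In that case $t^3Z=vt^2\rho'(\gamma_0)^\circ$, and we replace $\lambda$ by $\lambda+vt^2$.
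\end{proof}

\subsection{The conditions at $\ell_0$ and $\ell_1$}
Let $\rho$ be any admissible representation over $\Lambda_5$, written as in \eqref{eq:rho}. The $t^2$-terms of the equations $\rho(\sigma\tau)=\rho(\sigma)\rho(\tau)$ and $\det\rho=\omega$ give
\begin{equation}\label{eq:a1}
-\partial a\up1=b\up1\smile c\up1,\qquad d\up1=b\up1c\up1-a\up1.
\end{equation}
Define $\alpha=a\up1(\gamma_0)$ and $\beta=b\up2(\gamma_0)$.

\begin{prop}\label{prop:ell0}
We have $a\up1|_{\ell_0}=\alpha c\up1|_{\ell_0}$ and $b\up2|_{\ell_0}=\beta c\up1|_{\ell_0}$. The representation $\rho$ satisfies $\US_{\ell_0}$ if and only if $\alpha^2+\beta=0$.
\end{prop}

\begin{proof}
On $G_{\ell_0}$ we have $\omega=1$ and $b\up1=0$. So $a\up1$ and $b\up2$ are homomorphisms there, and $d\up1=-a\up1$. For $\sigma,\tau\in G_{\ell_0}$,
\[
(\rho(\sigma)-1)(\rho(\tau)-1)=M_\sigma M_\tau,\quad\text{where }M_\sigma=\mat{a\up1(\sigma)t^2}{b\up2(\sigma)t^3}{c\up1(\sigma)t}{-a\up1(\sigma)t^2},
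\]
because the omitted terms contribute multiples of $t^5$.

The group $\rho(G_{\ell_0})$ has exponent $p$, so the tame relation $\rho(\phi\gamma_0\phi^{-1})=\rho(\gamma_0)^{\ell_0}$ says that $\rho(\phi)$ and $\rho(\gamma_0)$ commute. Hence $M_\phi M_{\gamma_0}-M_{\gamma_0}M_\phi=0$. The first column of this commutator has entries $b\up2(\phi)t^4$ and $-2a\up1(\phi)t^3$. Thus $a\up1$ and $b\up2$ kill $\phi$, which proves the first claim.

It follows that $M_\sigma=c\up1(\sigma)M_{\gamma_0}$, and so
\[
(\rho(\sigma)-1)(\rho(\tau)-1)=c\up1(\sigma)c\up1(\tau)\mat{\alpha t^2}{\beta t^3}{t}{-\alpha t^2}^2=c\up1(\sigma)c\up1(\tau)(\alpha^2+\beta)t^4.
\]
Since $c\up1(\gamma_0)=1$, the second claim follows.
\end{proof}

\begin{rem}
By the Cayley--Hamilton theorem, the last formula gives $\Tr\rho(\gamma_0)=2+(\alpha^2+\beta)t^4$. So $\alpha^2+\beta$ is a coefficient of the trace of inertia at $\ell_0$.
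\end{rem}

\begin{prop}\label{prop:ell1}
The representation $\rho$ satisfies $\US_{\ell_1}$, and $a\up1|_{\ell_1}=0$.
\end{prop}

\begin{proof}
The group $\rho(I_{\ell_1})$ is a $p$-group, generated by $g=\rho(\gamma_1)$. The matrix $F=\rho(\Fr_{\ell_1})$ has distinct eigenvalues modulo $t$. Choose a basis of $\Lambda_5^2$ in which $F=\sm{\ell_1u}00{u^{-1}}$ with $u\equiv1\pmod t$.

As $(g-1)^5=0$ and $p\ge5$, the logarithm $X=\log g$ is defined and $g=\exp X$. The tame relation becomes $FXF^{-1}=\ell_1X$. Conjugation by $F$ fixes the diagonal entries, and it multiplies the upper right and lower left entries by $\ell_1u^2$ and $(\ell_1u^2)^{-1}$. Since $\ell_1^2-1$ and $u+1$ are units, we conclude that
\[
X=\sm0e00\quad\text{with}\quad(u-1)e=0.
\]
For $\sigma\in G_{\ell_1}$, the matrix $\rho(\sigma)$ is therefore upper triangular, with diagonal $(\omega(\sigma)u^m,u^{-m})$ for some $m\in\Z$. Hence
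\[
(\rho(\sigma)-\omega(\sigma))X=0=X(\rho(\sigma)-1).
\]
As $\rho(I_{\ell_1})=1+\F_pX$, this is $\US_{\ell_1}$.

Because $b\up1(\gamma_1)=1$, we have $g\not\equiv1\pmod{t^2}$, so $t^2\nmid e$. Then $(u-1)e=0$ forces $u\equiv1\pmod{t^4}$, and $\Tr F\equiv\ell_1+1\pmod{t^4}$. By \eqref{eq:a1} and the vanishing of $c\up1|_{\ell_1}$, the restriction $a\up1|_{\ell_1}$ is a homomorphism, and the $t^2$-coefficient of $\Tr F$ is $(\ell_1-1)a\up1(\Fr_{\ell_1})$. So this homomorphism kills every Frobenius element, and it is zero.
\end{proof}

\subsection{The invariants $a\up1$, $\alpha$, and $\beta$}\label{subsec:invariants}

\begin{lem}\label{lem:unique}
The cochain $a\up1$ and the scalars $\alpha$, $\beta$ are the same for all admissible representations over $\Lambda_5$.
\end{lem}

\begin{proof}
Take two such representations. By Proposition \ref{prop:flat}(3), their cochains $a\up1$ differ by a flat cocycle, that is, by a multiple of $a_0$. The difference kills $\phi$ by Proposition \ref{prop:ell0}, so it is zero by Lemma \ref{lem:phi}. The two representations therefore agree modulo $t^3$. In the same way, their cochains $b\up2$ differ by a flat cocycle that kills $\phi$. As $b_0(\phi)\ne0$, its class is a multiple of the class of $b\up1$, so it vanishes on $G_{\ell_0}$.
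\end{proof}

We now compare with the definitions in \cite{HWWE1}. Write $c\up1|_p=\partial\xi$ with $\xi\in\F_p(-1)$. In \cite[\S4.2]{HWWE1}, the cochain $a\up1$ is specified by three properties:
\begin{itemize}
\item $-\partial a\up1=b\up1\smile c\up1$;
\item $a\up1|_{\ell_0}$ is a multiple of $c\up1|_{\ell_0}$ (the factor is called $\alpha$);
\item $(a\up1-b\up1\smile\xi)|_p$ is unramified.
\end{itemize}
Two cochains with these properties differ by a multiple of $a_0$ that kills $\phi$, so they are equal. Our $a\up1$ has the first two properties. For the third, let $P=\sm10{-\xi t}1$. Modulo $t^3$, the representation $P^{-1}\rho|_pP$ is upper triangular, with upper left entry $\omega(1+(a\up1-b\up1\smile\xi)t^2)$. Now apply Proposition \ref{prop:flat}(1)--(2).

The algebra $E_2$ of \cite[\S4.1]{HWWE1} is the algebra of balanced matrices over $\Lambda_5$, with $\ep=t^2$ and a factor $t$ removed from each off-diagonal entry. So our admissible representations are exactly the finite-flat deformations of determinant $\omega$ used in \cite[\S7.2]{HWWE1} to define $\beta$, and the defining equation there is the one in Proposition \ref{prop:ell0}.

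\begin{rem}
Condition (i) can also be checked without constructing $\rho$. Start from the three properties above, define $d\up1$ by \eqref{eq:a1}, and consider the $2$-cocycle
\[
a\up1\smile b\up1+b\up1\smile d\up1\in Z^2(G,\mu_p).
\]
It vanishes at $\ell_0$. At $p$ we have $a\up1=v+b\up1\smile\xi$ and $d\up1=-v-\xi\smile b\up1$ with $v$ an unramified character. The class at $p$ is thus $2v\cup b\up1$, which is zero because $\ell_1$ is a $p$-adic unit. At $\ell_1$ the class is $2a\up1\cup b\up1$, whose invariant is $\pm2a\up1(\Fr_{\ell_1})/p$. The local invariants of a Brauer class sum to zero, so $a\up1(\Fr_{\ell_1})=0$.
\end{rem}

\section{The pseudodeformation ring $R/pR$}\label{sec:ring}

Let $\bar R=R/pR$, with maximal ideal $\m$. We show that $\bar R$ is generated by one element, up to an ideal of dimension at most one. From now on $\rho^u$ denotes the universal representation modulo $p$, and we write
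\[
\rho^u(\sigma)=\mat{A_\sigma}{B_\sigma}{C_\sigma}{D_\sigma}\in E=\mat{\bar R}{\cB}{\cC}{\bar R}.
\]

\subsection{Generators of the universal GMA}

\begin{lem}\label{lem:generators}
We have $\cB=\bar RB_{\gamma_0}+\bar RB_{\gamma_1}$, $\cC=\bar RC_{\gamma_0}$, and $C_\phi\in\m\cC$.
\end{lem}

\begin{proof}
A non-zero linear form $h:\cB/\m\cB\to\F_p$ defines an algebra homomorphism from $E$ onto the upper triangular matrices over $\F_p$. So $\sigma\mapsto h(B_\sigma)$ is a flat cocycle. It is not a coboundary, since the image of $G$ spans a non-commutative algebra. Hence $h$ cannot kill both $B_{\gamma_0}$ and $B_{\gamma_1}$, and Nakayama's lemma gives the first claim.

Likewise, for a non-zero $h:\cC/\m\cC\to\F_p$, the cocycle $\sigma\mapsto\omega(\sigma)^{-1}h(C_\sigma)$ is cohomologous to a non-zero multiple of $c\up1$. So $h(C_{\gamma_0})\ne0$ and $h(C_\phi)=0$, which gives the other claims.
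\end{proof}

\subsection{Relations from the condition at $\ell_0$}
Write $C_\phi=rC_{\gamma_0}$ with $r\in\m$, and define elements of $\m$ by
\[
x=A_{\gamma_0}-1,\qquad y=B_{\gamma_1}C_{\gamma_0},\qquad w=D_\phi-1+rx.
\]
The upper left entry of $(\rho^u(\gamma_0)-1)^2=0$ and the equation $\det\rho^u(\gamma_0)=1$ give
\begin{equation}\label{eq:gamma0}
B_{\gamma_0}C_{\gamma_0}=-x^2,\qquad D_{\gamma_0}=1-x.
\end{equation}

\begin{prop}\label{prop:structure}
We have $\m=(w,y)$ and $w\m=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:generators} and \eqref{eq:gamma0}, the ideal $\cB\cC$ equals $(x^2,y)$. Let $f:\bar R\to\F_p[\ep]/(\ep^2)$ be a local homomorphism with $f(y)=0$. Then $f$ kills $\cB\cC$, so $f(A_\sigma)$ and $f(D_\sigma)$ are flat characters with product $\omega$. Hence, for some $\mu\in\F_p$,
\[
f(A_\sigma)=\omega(\sigma)(1+\mu a_0(\sigma)\ep),\qquad f(D_\sigma)=1-\mu a_0(\sigma)\ep.
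\]
In particular $f(x)=\mu a_0(\gamma_0)\ep$ and $f(w)=-\mu a_0(\phi)\ep$. If either of these is zero, then $\mu=0$, using Lemma \ref{lem:phi}. In that case $f\circ\Tr\rho^u=\omega+1$, and $f(\m)=0$ by the universal property. So both $\{x,y\}$ and $\{w,y\}$ span $\m/\m^2$, and $\m=(x,y)=(w,y)$.

By \eqref{eq:gamma0}, the bottom row of $(\rho^u(\phi)-1)(\rho^u(\gamma_0)-1)$ is
\[
\begin{pmatrix}rC_{\gamma_0}&D_\phi-1\end{pmatrix}\mat{x}{B_{\gamma_0}}{C_{\gamma_0}}{-x}=\begin{pmatrix}wC_{\gamma_0}&-wx\end{pmatrix}.
\]
It vanishes by $\US_{\ell_0}$. Therefore $wy=wx=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove the two implications in turn and then compare ranks.

\subsection{Consequences of $\dim_{\F_p}R/pR>3$}

\begin{prop}\label{prop:only if}
If $\dim_{\F_p}\bar R>3$, then $\alpha^2+\beta=0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:structure}, the ideal $(w)$ has dimension at most $1$, so $\bar R/(w)$ is a quotient of $\F_p[[y]]$ of dimension at least $3$. Hence there is a homomorphism $f$ from $\bar R$ to the even part of $\Lambda_5$ with $f(y)=t^2$. Extend it to $E$ by
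\[
\Phi:E\to M_2(\Lambda_5),\qquad\mat{A}{B}{hC_{\gamma_0}}{D}\mapsto\mat{f(A)}{f(BC_{\gamma_0})/t}{tf(h)}{f(D)},
\]
where $h\in\bar R$, and where division by $t$ maps $\F_pt^2+\F_pt^4$ to $\F_pt+\F_pt^3$. To see that $\Phi$ is well defined, suppose $hC_{\gamma_0}=0$. Then $hy=0$, so the even element $f(h)$ is killed by $t^2$. It thus lies in $\F_pt^4$, and $tf(h)=0$.

The map $\Phi$ is $\bar R$-linear and respects the product of the off-diagonal entries. So it is a ring homomorphism, compatible with determinants. Therefore $\rho=\Phi\circ\rho^u$ is balanced, flat, of determinant $\omega$, and satisfies $\US_{\ell_0}$.

Modulo $t^2$ we have $\rho\equiv\sm{\omega}{bt}{\omega ct}{1}$ for flat cocycles $b$ and $c$. By construction $c(\gamma_0)=1$ and $b(\gamma_1)=1$. Also $b(\gamma_0)=0$, by \eqref{eq:gamma0}, since $t^4\mid f(x)^2$. So $b$ and $c$ are cohomologous to $b\up1$ and $c\up1$. Conjugation by the balanced matrices $\sm1{*t}{*t}1$ changes $b$ and $c$ by arbitrary coboundaries. Hence a conjugate of $\rho$ is admissible, and Proposition \ref{prop:ell0} gives $\alpha^2+\beta=0$.
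\end{proof}

\subsection{Consequences of $\alpha^2+\beta=0$}

\begin{prop}\label{prop:if}
If $\alpha^2+\beta=0$, then $\dim_{\F_p}\bar R>3$.
\end{prop}

\begin{proof}
Take $\rho$ as in Proposition \ref{prop:exists}. By Propositions \ref{prop:ell0} and \ref{prop:ell1}, it is a level $N$ representation in the GMA of balanced matrices. So its trace defines $f:\bar R\to\F_p[\ep]/(\ep^3)$. Put
\[
y'=\Tr\big((\rho^u(\gamma_1)-1)(\rho^u(\gamma_0)-1)\big)\in\m.
\]
By \eqref{eq:mod t2} we have $f(y')\equiv\ep\pmod{\ep^2}$, so $f$ is surjective. If $\dim_{\F_p}\bar R\le3$, then $f$ is an isomorphism and $\m=(y')$.

Now consider $\omega(1+a_0\ep)\oplus(1-a_0\ep)$ over $\F_p[\ep]/(\ep^2)$. It has level $N$: it is flat, it is unramified at $\ell_1$, and both factors in $\US_{\ell_0}$ are multiples of $\ep$. The resulting map $\bar R\to\F_p[\ep]/(\ep^2)$ kills $y'$, because $\gamma_1$ acts trivially. It does not kill $\m$, because the trace $\omega+1+(\omega-1)a_0\ep$ differs from $\omega+1$. So $\m\ne(y')$, and $\dim_{\F_p}\bar R>3$.
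\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:main}
Under Assumption \ref{assump}, we have $a\up1|_{\ell_1}=0$, and $\dim_{\F_p}R/pR>3$ if and only if $\alpha^2+\beta=0$. If $\alpha^2+\beta\ne0$, then $R\onto\bT$ is an isomorphism of reduced rings that are free of rank $3$ over $\Z_p$, and exactly one newform of level $\Gamma_0(N)$ is Eisenstein modulo $p$.
\end{thm}

\begin{proof}
Propositions \ref{prop:exists} and \ref{prop:ell1} give $a\up1|_{\ell_1}=0$. Propositions \ref{prop:only if} and \ref{prop:if} give the equivalence.

Suppose $\alpha^2+\beta\ne0$, so that $\dim_{\F_p}R/pR\le3$. As $R$ is $p$-adically complete and separated, there are surjections of $\Z_p$-modules
\[
\Z_p^3\onto R\onto\bT.
\]
By \eqref{eq:rank}, the module $\bT$ is free of rank at least $2+\nu\ge3$. So both maps are isomorphisms and $\nu=1$. Finally, $R$ is reduced because $\bT$ is.
\end{proof}

\end{document}
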